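\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Quest}{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Lk}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The maximum number of near-minimum cuts of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $N(n,\alpha)$ be the largest number of cuts of weight at most $\alpha$ times the minimum in a weighted graph on $n$ vertices. For $2\alpha$ an integer and $n$ large, we determine $N(n,\alpha)$ and the unique extremal graph. It is the cycle when $2\alpha$ is even, as suggested by Karger, and a subdivided prism when $2\alpha$ is odd. For real $\alpha$, we prove that the cycle is asymptotically extremal if and only if $\lfloor2\alpha\rfloor$ is even.
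\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $G$ be a graph on $n$ vertices with nonnegative edge weights, whose minimum cut has weight $\lambda>0$. Given a real number $\alpha\ge1$, a cut of $G$ is \emph{$\alpha$-minimum} if its weight is at most $\alpha\lambda$. Let $N(n,\alpha)$ be the largest number of $\alpha$-minimum cuts that such a graph can have. A classical theorem of Dinitz, Karzanov and Lomonosov states that $N(n,1)=\binom n2$, the maximum being attained by the cycle $C_n$ with unit weights (see \cite{DKL}).

Bounds on $N(n,\alpha)$ for $\alpha>1$ are a basic tool in cut enumeration, graph sparsification and network reliability. Random contraction gives $N(n,\alpha)=O(n^{2\alpha})$ (see \cite{KS}). Nagamochi, Nishimura and Ibaraki proved in \cite{NNI} that $N(n,\alpha)=\binom n2$ for $\alpha<4/3$, and Henzinger and Williamson proved in \cite{HW} that $O(n^2)$ cuts have weight less than $3\lambda/2$. Set $d:=\lfloor2\alpha\rfloor$. By packing spanning trees, Karger obtained in \cite[Section 3]{K} the bound
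\begin{equation}\label{karger}
N(n,\alpha)\le\frac{1+O(1/n)}{d+1-2\alpha}\binom nd .
\end{equation}
Recently, Cong and Xu showed in \cite{CX} that $O(n^d)$ cuts have weight less than $(d+1)\lambda/2$, so the first factor in \eqref{karger} can be replaced by some constant depending only on $d$. The order of magnitude of $N(n,\alpha)$ is therefore understood. To our knowledge, however, its exact value for large $n$ was known only for $\alpha<4/3$, and its leading coefficient only in that range and for integer $\alpha$.

The natural candidate for an extremal graph is again the cycle, which has $\sum_{i=1}^{\lfloor\alpha\rfloor}\binom n{2i}$ cuts that are $\alpha$-minimum. In \cite[Section 3.2]{K}, Karger tentatively conjectured that no graph has more $\alpha$-minimum cuts than the cycle, noting that $K_4$ is an exception at $\alpha=4/3$. Some further restriction is necessary. If $d$ is odd, the cycle has only $O(n^{d-1})$ such cuts, whereas $d$ long parallel paths give $\Omega(n^d)$ of them (see \cite{HW} and \cite[Section 1]{CX}). The problem thus takes the following form.

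\begin{Quest}
For fixed $\alpha$ and large $n$, does the cycle have the most $\alpha$-minimum cuts when $d$ is even, exactly or at least asymptotically? Which graph takes its place when $2\alpha$ is an odd integer?
\end{Quest}

The graph answering the second part is the following. Take three disjoint paths $R_1,R_2,R_3$ with edges of weight $1$, where $R_i$ has $n_i\ge2$ vertices and runs from $s_i$ to $t_i$. Add the triangles $s_1s_2s_3$ and $t_1t_2t_3$, with edges of weight $1/2$. We call the result the \emph{prism} $\Pi(n_1,n_2,n_3)$, and we write $\Pi_n$ for the prism on $n$ vertices in which the $n_i$ differ by at most one. These weighted graphs are familiar as the standard examples showing that the subtour relaxation of the traveling salesman problem has integrality gap at least $4/3$ (see \cite{BB}).

Our results are as follows.

\begin{thm}
Let $d\ge2$ be an integer.
\begin{enumerate}[(i)]
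\item For every fixed $\alpha$ with $\lfloor2\alpha\rfloor=d$, we have
$$N(n,\alpha)\le\binom nd+O(n^{d-1}\log n).$$
In particular, if $d$ is even, then $N(n,\alpha)=(1+o(1))\binom nd$ and the cycle is asymptotically extremal.
\item There are $\eta>0$ and $n_0$, depending only on $d$, with the following property. If $d\le2\alpha\le d+\eta$ and $n\ge n_0$, then $N(n,\alpha)$ is attained by $C_n$ for $d$ even, and by $\Pi_n$ for $d$ odd. If moreover $2\alpha=d$, then this is the only extremal graph, up to isomorphism and scaling of the weights.
\end{enumerate}
\end{thm}

Thus $N(n,k)=\binom n2+\binom n4+\dots+\binom n{2k}$ for every positive integer $k$ and all large $n$. For odd $d$, the exact value is given by \eqref{count} below, and
$$N(n,d/2)=\frac{1-3^{1-d}}4\binom nd+O(n^{d-1}),$$
so \eqref{karger} is not asymptotically sharp in this case. Example \ref{Exa1} shows that (ii) can fail for small $n$, and that the cycle is not exactly extremal once $\alpha-\lfloor\alpha\rfloor\ge1/3$. We obtain no explicit values for $\eta$ and $n_0$. For odd $d$ and $2\alpha>d+\eta$ we do not determine the leading coefficient, which can exceed that of the prism (see Example \ref{Exa2}).

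Both parts are proved by uncrossing cuts into nested chains. We count families of cuts in which certain vertices may be moved freely from one side to the other. The recurrence for these families is an averaged form of the one in \cite{CX}, which extends those of \cite{NNI} and \cite{HW}. The new point for (i) is that almost every set of $d$ vertices carries at most one such family. For (ii) we prove a stability result, and we conclude by the progressive induction of Simonovits \cite{S}.

\subsection{Notation and Terminology}

A \emph{graph} $G$ consists of a set $V$ of $n\ge2$ vertices and a weight $x(e)\ge0$ for every pair $e$ of vertices; all pairs are called \emph{edges}. We write $x(Z)$ for the total weight of a set of edges $Z$. For disjoint sets of vertices $A$ and $A'$, we write $x(A,A')$ for the weight of the edges between them, and $x[A]$ for the weight of the edges inside $A$. We abbreviate $A\cup\{v\}$ and $A\sm\{v\}$ by $A+v$ and $A-v$, and $\sd$ denotes symmetric difference.

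Let $\partial S$ be the set of edges with exactly one end in $S$. We say that these edges \emph{cross} $S$, and we set $w(S):=x(\partial S)$ and $\deg v:=w(\{v\})$. A \emph{bipartition} of a set is an unordered pair of complementary subsets, one of which may be empty. A \emph{cut} is a bipartition $\{S,V\sm S\}$ of $V$ with both sides nonempty, and its \emph{weight} is $w(S)$. We will use the standard relations
\begin{align}
w(A)+w(A')&=w(A\sm A')+w(A'\sm A)+2x\big(A\cap A',V\sm(A\cup A')\big),\label{posi}\\
w(A)+w(A')&=w(A\sd A')+2x(\partial A\cap\partial A'),\label{symm}\\
w(A)+w(A')&\ge w(A\cap A')+w(A\cup A').\label{subm}
\end{align}

A graph is \emph{admissible} if all its cuts have weight at least $2$. Let $c_\tau(G)$ be the number of cuts of $G$ of weight at most $\tau$. By scaling, $N(n,\alpha)$ is the maximum of $c_{2\alpha}(G)$ over the admissible graphs on $n$ vertices. Finally, we set
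$$\gamma_d:=1\ \text{ for $d$ even},\qquad \gamma_d:=\frac{1-3^{1-d}}4\ \text{ for $d$ odd},$$
so that $\gamma_d\ge2/9$ for all $d\ge2$.

\section{Spanning trees, splitting off and prisms}

\noindent
We need two classical theorems.

\begin{Thm}[Nash-Williams, Tutte]\label{tree}
If $G$ is admissible, there is a random spanning tree $T$ on $V$ such that $\Pr(e\in T)\le x(e)$ for every edge $e$.
\end{Thm}

\begin{proof}
See \cite{NW} and \cite{T}, and \cite[Section 2]{K} for the weighted form.
\end{proof}

\begin{Thm}[Lov\'asz]\label{split}
Let $G$ be admissible, with $n\ge3$, and let $v$ be a vertex. There is an admissible graph $G_v$ on $V-v$ in which $S-v$ has weight at most $w(S)$, for every $S\subseteq V$.
\end{Thm}

\begin{proof}
For rational weights, scale to even integers and split off all the edges at $v$ by \cite[Problem 6.53]{L}; see also \cite[Section 2]{CX}. The real case follows by approximating the weights from above.
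\end{proof}

We say that $G_v$ is obtained by \emph{splitting off} $v$. The next lemma is Karger's counting argument, applied after deleting a few vertices.

\begin{Lem}\label{forest}
Fix an integer $k\ge0$ and reals $B>0$ and $0<\eps\le1$. Let $G$ be admissible, and let $X\subsetneq V$ satisfy $\sum_{v\in X}\deg v\le B$. Then $O(n^k)$ bipartitions of $V\sm X$ have weight at most $k+1-\eps$ in $G-X$.
\end{Lem}

\begin{proof}
Take $T$ as in Theorem \ref{tree} and set $K:=2B(k+1)/\eps$. Fix one of the bipartitions. By Markov's inequality, with probability at least $\eps/(2k+2)$, at most $k$ edges of $T-X$ cross it and at most $K$ edges of $T$ meet $X$. If at most $K$ edges of $T$ meet $X$, then $T-X$ has at most $K+1$ components, so at most $2^K\sum_{i\le k}\binom ni$ bipartitions are crossed by at most $k$ of its edges. The lemma follows by taking expectations.
\end{proof}

We turn to prisms. Each triangle contributes $0$ or $1$ to a cut, so all the cuts of a prism have integer weight. A prism stays connected after deleting one path edge, or the edges of one triangle. Hence it is admissible, and its minimum cut has weight $2$. For $d$ odd and a probability vector $p=(p_1,p_2,p_3)$, set
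$$F(p):=\frac14\Big(1-\sum_{i=1}^3(1-2p_i)^d\Big).$$

\begin{Lem}\label{prism}
Let $d\ge3$ be odd. Then
\begin{equation}\label{count}
c_d(\Pi(n_1,n_2,n_3))=[z^d]\Big(\frac{(1-z)(1+z)^{n-3}}4+\frac{2z(1+z)^{n-2}}{1-z}\Big)+\frac14\sum_{i=1}^3\varphi(n_i)-1,
\end{equation}
where $n=n_1+n_2+n_3$ and $\varphi(k):=[z^d](1+z)^{k-1}(1-z)^{n-1-k}$. Moreover,
\begin{enumerate}[(i)]
\item $c_d(\Pi_n)=\gamma_d\binom nd+O(n^{d-1})$ and $c_d(\Pi_n)-c_d(\Pi_{n-1})=\gamma_d\binom n{d-1}+O(n^{d-2})$;
\item for large $n$, the only prism on $n$ vertices maximizing $c_d$ is $\Pi_n$.
\end{enumerate}
\end{Lem}

\begin{proof}
A bipartition is specified by an arbitrary set of crossing path edges and by one of the four bipartitions of $\{s_1,s_2,s_3\}$. Count bipartitions by weight, using the variable $z$. If the numbers of crossing edges on the three paths have the same parity, then the triangles contribute $1+3z^2$. Otherwise they contribute $2z+2z^2$. The sets of path edges of the first kind are counted by
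$$U(z):=\frac14\Big((1+z)^{n-3}+\sum_{i=1}^3(1+z)^{n_i-1}(1-z)^{n-2-n_i}\Big).$$
Hence all the bipartitions are counted by $(1-z)^2U(z)+2z(1+z)^{n-2}$. Dividing by $1-z$ and discarding the trivial bipartition, we get \eqref{count}.

The coefficient $[z^j](1+z)^a(1-z)^b$ is a polynomial in $a,b$ with top homogeneous part $(a-b)^j/j!$. So \eqref{count} is a symmetric polynomial in the $n_i$, with top homogeneous part $F(n_1/n,n_2/n,n_3/n)\,n^d/d!$. At $n_1=n_2=n_3=n/3$ this part equals $\gamma_dn^d/d!$, and by Euler's identity its three partial derivatives equal $\gamma_dn^{d-1}/(d-1)!$. This proves (i).

If some $p_k$ vanishes, then $F(p)=0$. Otherwise the numbers $u_i:=1-2p_i$ have positive pairwise sums, and so $u_i^d+u_j^d>2((u_i+u_j)/2)^d$ whenever $u_i\ne u_j$. Thus $F$ is maximal only at the uniform vector, and a maximizing prism has $n_i=n/3+o(n)$. For $n/4\le k\le2n/5$ and $n$ large, we have
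$$\varphi(k+1)-2\varphi(k)+\varphi(k-1)=4[z^{d-2}](1+z)^{k-2}(1-z)^{n-2-k}<0,$$
because the leading term is $4(2k-n)^{d-2}/(d-2)!$. This strict concavity gives (ii).
\end{proof}

\section{Cubes of cuts}

\noindent
Let $G$ be an admissible graph and fix a threshold $\tau\ge2$. A \emph{cube} consists of a set $X\subsetneq V$, its \emph{support}, and a bipartition $\{S,S^*\}$ of $V\sm X$ such that
$$w(S\cup A)\le\tau\quad\text{for every }A\subseteq X.$$
The condition is symmetric in $S$ and $S^*$. When the support is understood, we denote the cube by $S$. Given a cube, we set
$$\rho:=x(S,S^*),\qquad m_v:=\max\{x(v,S),x(v,S^*)\}\quad\text{for }v\in X.$$
Let $Q_j(G)$ be the number of cubes whose support has $j$ elements, and let $\A(v)$ be the set of cubes with support $\{v\}$. Notice that $Q_0(G)=c_\tau(G)+1$.

\begin{Lem}\label{cube}
Every cube satisfies the following inequalities:
\begin{enumerate}[(i)]
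\item $\rho+\sum_{v\in X}m_v\le\tau$;
\item $\rho+\frac12\sum_{v\in Z}\deg v\le\tau+x[A]+x[Z\sm A]$, for all $A\subseteq Z\subseteq X$.
\end{enumerate}
In particular, $\deg v\le2\tau$ for every $v$ in $X$.
\end{Lem}

\begin{proof}
For (i), place each $v$ in $X$ opposite to the side to which it sends weight $m_v$. For (ii), notice that an edge between $Z$ and $V\sm Z$ crosses exactly one of $S\cup A$ and $S\cup(Z\sm A)$. Adding the weights of these two sets gives
$$2\tau\ge2\rho+x(Z,V\sm Z)+2x(A,Z\sm A)=2\rho+\sum_{v\in Z}\deg v-2x[A]-2x[Z\sm A].$$
The last assertion is the case $Z=\{v\}$.
\end{proof}

\begin{Lem}\label{rec}
Let $q_j(n)$ be the maximum of $Q_j(G)/\binom nj$ over the admissible graphs on $n$ vertices. For $n\ge j+3$, we have
\begin{enumerate}[(i)]
\item $c_\tau(G)\le c_\tau(G_v)+|\A(v)|$, for every vertex $v$;
\item $q_j(n)\le q_j(n-1)+q_{j+1}(n)$.
\end{enumerate}
\end{Lem}

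\begin{proof}
Let $|X|=j$ and $v\notin X$. By Theorem \ref{split}, deleting $v$ from a cube of $G$ with support $X$ gives a cube of $G_v$ with support $X$. This map is at most two-to-one, and a bipartition with two preimages is a cube of $G$ with support $X+v$. Taking $X=\emptyset$ gives (i). Summing over $X$ and $v$ gives
$$(n-j)Q_j(G)\le\sum_{v\in V}Q_j(G_v)+(j+1)Q_{j+1}(G).$$
To get (ii), divide by $(n-j)\binom nj=n\binom{n-1}j=(j+1)\binom n{j+1}$.
\end{proof}

\section{Chains of nested cuts}

\noindent
Fix reals $B>0$ and $0<\delta\le\eps\le1$. Let $G$ be admissible, and let $Y$ be a nonempty set of vertices with $\sum_{y\in Y}\deg y\le B$. Set $W:=V\sm Y$. For $A\subseteq W$, set
$$w'(A):=x(A,W\sm A),\qquad b(A):=x(A,Y).$$
Thus $b(W)\le B$, and $w'(A)+b(A)\ge2$ if $A$ is nonempty. We call $S\subseteq W$ \emph{light} if $w'(S)\le2-\eps$, and we call $b(S\sd S')$ the \emph{distance} between $S$ and $S'$. The second part of the next lemma uses a sampling argument of Dudley \cite{D}.

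\begin{Lem}\label{chains}
\begin{enumerate}[(i)]
\item Any two light sets at distance less than $2\eps$ are nested.
\item There is a family of light sets, of size bounded in terms of $B$ and $\eps$, such that every light set is at distance less than $\eps/2$ from one of them.
\end{enumerate}
\end{Lem}

\begin{proof}
If $S$ and $S'$ are light and not nested, then \eqref{posi}, applied in $G-Y$, gives
$$4\le w'(S\sm S')+w'(S'\sm S)+b(S\sd S')\le4-2\eps+b(S\sd S').$$
This proves (i).

For (ii), take a maximal family of light sets at pairwise distances at least $\eps/2$, and suppose that it has $k\ge2$ members. Sample $s:=\lceil4B\eps^{-1}\ln k\rceil$ vertices of $W$ independently, with probabilities proportional to $b$. Two given members agree on the sample with probability at most $e^{-\eps s/(2B)}\le k^{-2}$. So there is a nonempty set $R\subseteq W$, with $|R|\le s$, on which the $k$ members have distinct traces. Pick $y\in Y$ and split off all the vertices outside $R+y$. The traces define $k$ distinct bipartitions, of weight at most $B+2$, in an admissible graph on at most $s+1$ vertices. Lemma \ref{forest} with $X=\emptyset$ gives $k=O((s+1)^{B+2})$. Since $s=O(\log k)$, the number $k$ is bounded.
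\end{proof}

We call $v\in W$ a \emph{branch vertex for $Y$} if there are sets $S,S'\subseteq W-v$ such that $S$, $S+v$, $S'$ and $S'+v$ are light, and $v$ sends weight greater than $\delta$ to each of the four \emph{corners}
$$S\cap S',\qquad S\sm S',\qquad S'\sm S,\qquad (W-v)\sm(S\cup S').$$

\begin{Prop}\label{branch}
The number of branch vertices for $Y$ is bounded in terms of $B$, $\eps$ and $\delta$.
\end{Prop}

\begin{proof}
\emph{First Step.} Discard the at most $2B/\eps$ vertices with $b(\{v\})\ge\eps/2$. For each remaining branch vertex $v$, fix sets $S_v$ and $S'_v$ as in the definition. Classify $v$ by two members of the family in Lemma \ref{chains}(ii), at distance less than $\eps/2$ from $S_v$ and $S'_v$ respectively. It suffices to bound the size of one class.

By Lemma \ref{chains}(i), the sets $S_v$ and $S_v+v$, for $v$ in the class, form a chain. So for distinct $u$ and $v$ in the class, either $S_u+u\subseteq S_v$ or $S_v+v\subseteq S_u$. This orders the class linearly, and the sets $S'_v$ give a second linear order. By the Erd\H os--Szekeres theorem \cite{ES}, a class with more than $(m-1)^2$ elements contains $m$ vertices on which the two orders are equal or opposite. In the latter case, replace each $S'_v$ by $W\sm(S'_v+v)$. We obtain branch vertices $v_1,\dots,v_m$, with associated sets $S_i$ and $S'_i$, such that
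\begin{equation}\label{aligned}
v_j\in S_i\iff j<i\iff v_j\in S'_i.
\end{equation}
It remains to bound $m$.

\smallskip
\emph{Second Step.} For $u\in W$, let $h(u)$ be the number of indices $i$ such that $u\in S_i\sd S'_i$. For each integer $r\ge1$, set $U_r:=\{u\in W:h(u)<r\}$. By \eqref{aligned}, every $v_j$ lies in every $U_r$. Moreover,
\begin{equation}\label{coarea}
\sum_{r\ge1}w'(U_r)=\sum_{\{u,u'\}\subseteq W}x(uu')\,|h(u)-h(u')|\le\sum_{i=1}^mw'(S_i\sd S'_i)\le4m.
\end{equation}

Fix $r$, and set $A_i:=(S_i\sm S'_i)\cap U_r$ and $A'_i:=(S'_i\sm S_i)\cap U_r$. If one of these two sets is empty, then $v_i$ sends weight greater than $\delta$ to $W\sm U_r$. This happens for at most $w'(U_r)/\delta$ indices. For any other index $i$, using \eqref{posi} in $G-Y$ we get
\begin{align*}
4&\le w'(A_i)+w'(A'_i)+b(A_i\cup A'_i)\\
&\le w'(S_i\sm S'_i)+w'(S'_i\sm S_i)+x(A_i\cup A'_i,W\sm U_r)+b(A_i\cup A'_i)\\
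&\le4-2\eps+x(A_i\cup A'_i,W\sm U_r)+b(A_i\cup A'_i).
\end{align*}
A vertex lies in fewer than $r$ of the sets $A_i\cup A'_i$, so there are at most $r(w'(U_r)+B)/(2\eps)$ such indices. Altogether $m\le2r(w'(U_r)+B)/\delta$, that is,
$$w'(U_r)\ge\frac{\delta m}{2r}-B.$$
Choose $R$ with $\delta\sum_{r\le R}1/r\ge10$. Summing over $r\le R$ and using \eqref{coarea}, we find $4m\ge5m-RB$. Hence $m\le RB$.
\end{proof}

\begin{Prop}\label{top}
Fix $\tau\ge2$ and set $d:=\lfloor\tau\rfloor$. Every admissible graph $G$ satisfies
$$Q_d(G)\le\binom nd+O(n^{d-1}).$$
\end{Prop}

\begin{proof}
Write $\tau=d+1-2\eps$, and set $\delta:=\eps/(2d^2)$ and $B:=2\tau d$. Call an edge \emph{strong} if its weight exceeds $\delta$. By Lemma \ref{cube}, supports consist of vertices of degree at most $2\tau$, and each such vertex lies on $O(1)$ strong edges. Let $X$ be a support of size $d$.

\smallskip
\emph{Case 1.} Suppose that $X$ contains a strong edge. Then the strong edges divide $X$ into $k\le d-1$ connected components, and for a given $k$ there are $O(n^k)$ such sets $X$. Let $Z$ consist of one vertex from each component and one further vertex $u$ of $X$. Lemma \ref{cube}(ii), with $A=\{u\}$, gives
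$$\rho\le\tau-(k+1)+d^2\delta\le d-k-\eps.$$
By Lemma \ref{forest}, the set $X$ supports $O(n^{d-k-1})$ cubes. So this case contributes $O(n^{d-1})$ cubes.

\smallskip
\emph{Case 2.} Suppose that $X$ contains no strong edge. For $v\in X$ we have $x(v,V\sm X)\ge2-d\delta$, so $m_v\ge1-d\delta/2$ in every cube with support $X$. Lemma \ref{cube}(i) gives
$$\rho\le1-\eps\qquad\text{and}\qquad\rho+m_v\le2-\eps.$$
By the first inequality and Lemma \ref{forest}, the set $X$ supports $O(1)$ cubes. By the second, if $S$ is one of them, then $S$ and $S+v$ are light with respect to $Y=X-v$. By Proposition \ref{branch}, only $O(n^{d-1})$ supports $X$ contain a vertex $v$ which is a branch vertex for $X-v$. It is therefore enough to show that any other $X$ supports at most one cube.

Assume that $X$ supports distinct cubes $S$ and $S'$, with parameters $\rho,m_v$ and $\rho',m'_v$. Set $D:=S\sd S'$, and let $D^*$ be its complement in $V\sm X$. Both sets are nonempty, and $x(D,D^*)\le\rho+\rho'$. Fix $v\in X$. Since $v$ is not a branch vertex for $X-v$, it sends weight at most $\delta$ to some corner. Interchanging the sides of either cube does not change $\{D,D^*\}$, so we may suppose that this corner is $S\sm S'$. Then
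$$x(v,D)=x(v,S')+x(v,S^*)-x(v,V\sm X)+2x(v,S\sm S').$$
It follows that every $v\in X$ satisfies
$$\min\{x(v,D),x(v,D^*)\}\le m_v+m'_v-2+(d+2)\delta.$$
Add each $v$ to a side of $\{D,D^*\}$ to which it sends the larger weight. By Lemma \ref{cube}(i), the resulting cut has weight at most
$$\rho+\rho'+\sum_{v\in X}(m_v+m'_v)-2d+d(d+2)\delta+x[X]\le2\tau-2d+3d^2\delta<2.$$
This contradicts the admissibility of $G$.
\end{proof}

\section{Graphs with many cuts at every vertex}

\noindent
In this section we fix an integer $d\ge2$. We consider a sequence of admissible graphs $G$, with $n\to\infty$ and with thresholds $\tau\ge d$ tending to $d$, such that
\begin{equation}\label{mindeg}
|\A(v)|\ge(\gamma_d-o(1))\binom n{d-1}\quad\text{for every vertex }v.
\end{equation}
We omit the index of the sequence. All the error terms are uniform in the vertices, edges and sets involved. Our aim is to show that, along a subsequence, $G$ nearly contains a spanning cycle or prism.

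Let $T$ be the random tree of Theorem \ref{tree}. For $S\in\A(v)$, let $Y_T(S)$ be the set of edges of $T$ between $S$ and $S^*$. We will repeatedly use two facts. First, $v$ has degree greater than $K$ in $T$ with probability at most $2\tau/K$. Second, if $v$ has degree at most $K$ in $T$, then at most $2^K$ members of $\A(v)$ share the same set $Y_T(S)$.

\begin{Lem}\label{typical}
Let $v$ be a vertex, and let $S$ be uniform in $\A(v)$ and independent of $T$. Then $\deg v=2+o(1)$. Moreover, with probability $1-o(1)$, we have $|Y_T(S)|=d-1$, and both $x(v,S)$ and $x(v,S^*)$ are at least $1/2$.
\end{Lem}

\begin{proof}
By the two facts above and \eqref{mindeg}, the probability that $|Y_T(S)|\le d-2$ is at most $2\tau/K+O(2^K/n)$ for every $K$. So it is $o(1)$. On the other hand, Lemma \ref{cube}(i) gives
$$\E|Y_T(S)|+\E m_v\le\E\rho+\E m_v\le d+o(1),$$
and always $m_v\ge\frac12\deg v\ge1$. Hence $\E m_v=1+o(1)$ and $\Pr(|Y_T(S)|\ge d)=o(1)$. All the assertions follow.
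\end{proof}

\begin{Lem}\label{heavy}
There is a set $M$ of $n+o(n)$ edges, each of weight at least $1-o(1)$, such that $\E|T\sm M|=o(n)$.
\end{Lem}

\begin{proof}
\emph{First Step.} Choose $v$ uniformly in $V$, and then $S$ uniformly in $\A(v)$, independently of $T$. We claim that, with probability $1-o(1)$, the tree $T$ joins $v$ to both $S$ and $S^*$.

Suppose that it does not, and that the conclusions of Lemma \ref{typical} hold. Adding $v$ to the side containing its neighbors in $T$, we get a bipartition of $V$ of weight at most $\tau$. It is crossed by exactly $d-1$ edges of $T$, and its crossing edges at $v$ weigh at least $1/2$. Given $T$, there are at most $n^{d-1}$ such bipartitions, and at most $4\tau$ possible vertices $v$ for each. These data determine $(v,S)$, and each pair $(v,S)$ has probability $O(n^{-d})$. The claim follows.

\smallskip
\emph{Second Step.} Let $T'$ be an independent copy of $T$. Form an unweighted graph $J$ on $V$ by deleting each edge of $T\cup T'$ independently with probability $p:=n^{-1/(4d)}$. Let $r$ be the number of vertices which are not cut vertices of $J$. We claim that $\E r=o(n)$.

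Fix $K$. Given $T$ and $T'$, call $v$ \emph{good} if it has degree at most $K$ in both trees, and at least half of the cubes $S\in\A(v)$ have the following two properties: $|Y_T(S)|=|Y_{T'}(S)|=d-1$, and $T$ joins $v$ to both $S$ and $S^*$. The expected proportion of vertices which are not good is at most $4\tau/K+o(1)$.

Let $v$ be good. A given edge belongs to $Y_T(S)\cup Y_{T'}(S)$ for $O(2^Kn^{d-2})$ of the cubes with these properties. So we can greedily select $\Omega(n/2^K)$ of them for which the sets $Y_T(S)\cup Y_{T'}(S)$ are pairwise disjoint. Each of these sets is entirely deleted with probability at least $p^{2d}=n^{-1/2}$. Thus, with probability $1-o(1)$, one of them is entirely deleted and no edge at $v$ is deleted. In that event $v$ is a cut vertex of $J$. Since $K$ is arbitrary, the claim follows.

\smallskip
\emph{Third Step.} Let $\beta_1,\dots,\beta_k\ge2$ be the numbers of vertices of the blocks of $J$, bridges included. We have $\sum(\beta_i-1)\le n$. There are at least as many blocks as cut vertices, so $k\ge n-r$ and $\sum(\beta_i-2)\le r$. Being a union of two forests, the $i$-th block has at most $(\beta_i-1)+2(\beta_i-2)$ edges. Hence $J$ has at most $n+2r$ edges, and so $\E|T\cup T'|\le n+o(n)$.

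Set $\mu_e:=\Pr(e\in T)$. Then $\sum\mu_e=n-1$ and $\sum\mu_e^2=\E|T\cap T'|\ge n-o(n)$. Therefore $\sum\mu_e(1-\mu_e)\le\theta^2n$, for some positive $\theta=o(1)$. Take $M:=\{e:\mu_e\ge1-\theta\}$. Since $\sum_{e\notin M}\mu_e\le\theta n$ and $x(e)\ge\mu_e$, this set has the required properties.
\end{proof}

Let $\Lk(v)$ be the family of the sets $Y\subseteq M$ of size $d-1$ for which there is a cube $S\in\A(v)$ such that every edge of $Y$ joins $S$ to $S^*$. For any such $Y$ and $S$, Lemma \ref{cube}(i) gives
\begin{equation}\label{tight}
\rho=x(Y)+o(1),\qquad x(v,S)=1+o(1),\qquad x(v,S^*)=1+o(1).
\end{equation}

\begin{Lem}\label{link}
For every vertex $v$, we have $|\Lk(v)|\ge(\gamma_d-o(1))\binom{|M|}{d-1}$. Every edge of $M$ has weight $1+o(1)$.
\end{Lem}

\begin{proof}
Take $S$ as in Lemma \ref{typical}. The probability that $Y_T(S)$ has size $d-1$ and is not contained in $M$ is at most $2\tau/K+O(2^K\,\E|T\sm M|/n)$ for every $K$, so it is $o(1)$. Thus all but a proportion $o(1)$ of the cubes in $\A(v)$ give rise to a member of $\Lk(v)$.

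Suppose that distinct cubes $S$ and $S'$ give the same $Y$, and set $D:=S\sd S'$. By \eqref{tight}, the weight of $D$ in $G-v$ is $o(1)$. Then $w(D)+w(D+v)=\deg v+o(1)<4$, although both sets define cuts of $G$. This contradiction proves the first assertion. The second follows from \eqref{tight}, applied at an end of the edge.
\end{proof}

\begin{Lem}\label{classes}
Set $r:=1$ if $d$ is even, and $r:=3$ if $d$ is odd. Along a subsequence, there are pairwise disjoint edges $e_1,\dots,e_r$ in $M$ with the following properties:
\begin{enumerate}[(i)]
\item for every vertex $v$ which is not an end of one of them, there are an index $i$ and a set $S\subseteq V-v$ such that $e_i\in\partial S$, and both $w(S)$ and $w(S+v)$ are $2+o(1)$;
\item if $r=3$, there is a set $P\subseteq V$ such that $e_1,e_2,e_3\in\partial P$ and $w(P)=3+o(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a set of edges $Z$, define
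$$\|Z\|:=\min_{S\subseteq V}x(Z\sd\partial S).$$
We have $\|Z\sd Z'\|\le\|Z\|+\|Z'\|$. If $x(Z)=1+o(1)$, then $\|Z\|=1+o(1)$, because $G$ is admissible.

Let $Y\in\Lk(v)$, and let $Z$ be the set of edges from $v$ to either one of the two sides of the corresponding cube. By \eqref{tight},
\begin{equation}\label{YZ}
x(Z)=1+o(1)\qquad\text{and}\qquad\|Y\sd Z\|=o(1).
\end{equation}
For $e\in M$, choose an end $v$ of $e$ and set $\Lk(e):=\Lk(v)$. Taking the side for which $e\in Z$, we get a positive $\theta=o(1)$ such that
\begin{equation}\label{Ye}
\|Y\sd\{e\}\|\le\theta\quad\text{for all }e\in M\text{ and }Y\in\Lk(e).
\end{equation}

\smallskip
\emph{First Step.} Take a maximal set of edges $f_1,\dots,f_k$ of $M$ such that $\|\{f_i,f_j\}\|>2\theta$ for $i\ne j$. By \eqref{Ye}, the families $\Lk(f_i)$ are disjoint, so Lemma \ref{link} gives $k\le4$. Pass to a subsequence along which $k$ is constant and $\|\{f_i:i\in I\}\|$ converges for every $I\subseteq\{1,\dots,k\}$. The sets $I$ with limit zero form a subspace of $\mathbb F_2^k$. Let $\Gamma$ be the quotient by this subspace.

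For $e\in M$, choose $i$ with $\|\{e\}\sd\{f_i\}\|\le2\theta$, and let $\pi(e)\in\Gamma$ be the class of $\{i\}$. For $Y\subseteq M$, set $\pi(Y):=\sum_{e\in Y}\pi(e)$. If $Y$ has bounded size, then $\|Y\|$ is $o(1)$ when $\pi(Y)=0$, and is bounded away from zero otherwise. In particular, $\pi(e)\ne0$ for every $e\in M$. By \eqref{YZ}, we also have $\pi(Y)\ne0$ for every $v$ and every $Y\in\Lk(v)$.

\smallskip
\emph{Second Step.} Passing to a further subsequence, we may assume that the image $\Sigma$ of $\pi\colon M\to\Gamma$ is constant, and that the distribution of $\pi(e)$, for $e$ uniform in $M$, tends to a distribution $p$ on $\Sigma$. Let $\nu$ be the distribution of the sum of $d-1$ independent samples from $p$. By \eqref{Ye}, we have $\pi(Y)=\pi(e)$ for $Y\in\Lk(e)$. So Lemma \ref{link} gives
$$\nu(g)\ge\gamma_d\quad\text{for every }g\in\Sigma.$$

If $d$ is even, then $\gamma_d=1$ and $\Sigma$ has a single element $g_1$. Suppose that $d$ is odd. Then $\nu$ is the convolution of a distribution with itself, so $\nu(0)\ge\nu(g)$ for all $g$, by the Cauchy--Schwarz inequality. Hence $(|\Sigma|+1)\gamma_d\le1$, and $|\Sigma|\le3$. The sum of $d$ independent samples vanishes with probability $\sum p(g)\nu(g)>0$. Since $d$ is odd, the support of $p$ must be linearly dependent. It follows that $\Sigma=\{g_1,g_2,g_3\}$, with $g_1+g_2+g_3=0$ and all $p(g_i)$ positive.

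In both cases $\Sigma\cup\{0\}$ is a subspace, and each $g_i$ is the image of $\Omega(n)$ edges. A vertex lies on at most two edges of $M$, because its degree is $2+o(1)$. So we can choose pairwise disjoint edges $e_i$ with $\pi(e_i)=g_i$. If $r=3$, then $\|\{e_1,e_2,e_3\}\|=o(1)$, which gives (ii).

\smallskip
\emph{Third Step.} Let $v$ be as in (i), and take $Y$ and $Z$ as in \eqref{YZ}. Since $\pi(Y)\ne0$, we have $\pi(Y)=g_i$ for some $i$, and so $\|Z\cup\{e_i\}\|=o(1)$. Thus there is a set $S$ such that $\partial S$ differs from $Z\cup\{e_i\}$ by edges of total weight $o(1)$. Passing to the complement if necessary, we have $v\notin S$. Then $e_i\in\partial S$, $w(S)=2+o(1)$ and $x(v,S)=1+o(1)$. Finally, $w(S+v)=w(S)+\deg v-2x(v,S)=2+o(1)$.
\end{proof}

\begin{Prop}\label{structure}
Along a subsequence, there is a graph $G_0$ on $V$, with weights $x_0$, such that $x(e)\ge(1-o(1))x_0(e)$ for every edge $e$. It is a cycle with unit weights if $d$ is even, and a prism if $d$ is odd.
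\end{Prop}

\begin{proof}
Take $e_i=a_ib_i$ as in Lemma \ref{classes}. If $d$ is odd, name the ends so that $a_i\in P$ and $b_i\notin P$. Fix $\theta=o(1)$ such that all degrees, and all the weights in Lemma \ref{classes}(i), are at most $2+\theta$. Call a set \emph{$i$-tight} if it contains $a_i$, does not contain $b_i$, and has weight at most $2+\theta$. By \eqref{posi}, two $i$-tight sets $A$ and $A'$ satisfy $w(A\sm A')+w(A'\sm A)\le2+o(1)$. Hence the $i$-tight sets form a chain.

Say that $v$ has \emph{type $i$} if there is a set $S_{v,i}\subseteq V-v$ such that $S_{v,i}$ and $S_{v,i}+v$ are $i$-tight. By Lemma \ref{classes}(i), replacing $S$ by $V\sm(S+v)$ if necessary, every vertex other than the $a_i$ and the $b_i$ has some type.

\smallskip
\emph{First Step.} Let $Q$ be an $i$-tight set in which every vertex other than $a_i$ has type $i$. We claim that $Q$ has an ordering $a_i=u_1,\dots,u_k$ whose nonempty initial segments are all $i$-tight, and that $x(u_ju_{j+1})\ge1-o(1)$ for all $j<k$.

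For $v\in Q-a_i$, the set $S_{v,i}$ is comparable with $Q$ and omits $v$, so $S_{v,i}+v\subseteq Q$. The $k-1$ sets $S_{v,i}+v$ are distinct, since otherwise the chain would contain two different sets $S_{v,i}$ of the same size. They are nested and strictly contain $\{a_i\}$, so they give the ordering. Now $\{u_j,u_{j+1}\}$ is either an initial segment, or the symmetric difference of two initial segments which are both crossed by $e_i$. By \eqref{symm}, its weight is at most $2+o(1)$. Since degrees are at least $2$, we get $x(u_ju_{j+1})\ge1-o(1)$.

\smallskip
\emph{Second Step.} Suppose that $d$ is even, and apply the first step to $Q=V-b_1$. The set $\{u_{n-1},b_1\}$ is the complement of an initial segment, so also $x(u_{n-1}b_1)\ge1-o(1)$. Thus $u_1,\dots,u_{n-1},b_1$ is the required cycle.

\smallskip
\emph{Third Step.} Suppose that $d$ is odd. By \eqref{posi}, an $i$-tight set $A$ satisfies $w(A\sm P)+w(P\sm A)\le3+o(1)$, so $A$ and $P$ are nested. Hence, if $v\in P$ has type $i$, then $S_{v,i}+v\subseteq P$. Let $P_i$ be the largest set among these and $\{a_i\}$. Then $P_i$ is $i$-tight, it contains all the vertices of $P$ of type $i$, and $P=P_1\cup P_2\cup P_3$.

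We claim that the $P_i$ are disjoint. Assume that $P_1$ meets $P_2$, and set $Q:=P_1\cup P_2$. By \eqref{subm}, we have $w(Q)\le2+o(1)$, so $Q\ne P$. Both $e_1$ and $e_2$ cross $Q$ and $P$. By \eqref{symm}, the nonempty set $P\sm Q$ has weight at most $1+o(1)$, which is impossible. The other pairs are treated in the same way.

It follows that every vertex of $P_i-a_i$ has type $i$. By the first step, $P_i$ is spanned by a path from $a_i$ to some vertex $s_i$, with edges of weight at least $1-o(1)$. If $s_i\ne a_i$, then the $i$-tight set $P_i-s_i$ is crossed by $e_i$ and by the last edge of this path, so its other crossing edges weigh $o(1)$. In all cases we get $x(s_is_j)=x(P_i,P_j)+o(1)$ for $i\ne j$. For $\{i,j,l\}=\{1,2,3\}$, we have
$$x(P_i,P_j)+x(P_i,P_l)=w(P_i)-x(P_i,V\sm P)=1+o(1).$$
These three equations give $x(s_is_j)=1/2+o(1)$.

Taking complements and exchanging $a_i$ with $b_i$, the same argument divides $V\sm P$ into three paths, from $b_i$ to vertices $t_i$, with $x(t_it_j)=1/2+o(1)$. Together with $e_1,e_2,e_3$, the six paths and the two triangles form the required prism.
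\end{proof}

\begin{Cor}\label{stable}
For every integer $d\ge2$ there are $\eta>0$ and $n_1$ with the following property. Let $d\le\tau\le d+\eta$, and let $G$ be an admissible graph on $n\ge n_1$ vertices such that $|\A(v)|\ge(\gamma_d-\eta)\binom n{d-1}$ for every $v$. Then there is a graph $G_0$ on $V$, a cycle for $d$ even and a prism for $d$ odd, such that every cut of weight at most $\tau$ in $G$ has weight at most $d$ in $G_0$.
\end{Cor}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\tau\to d$ satisfying \eqref{mindeg}. Take $G_0$ as in Proposition \ref{structure}. A cut of weight at most $\tau$ in $G$ has weight at most $d+o(1)$ in $G_0$. The latter weight is an integer, so it is eventually at most $d$, a contradiction.
\end{proof}

\section{Counting the near-minimum cuts}

\noindent
We can now prove the two parts of the theorem of the Introduction.

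\begin{Thm}\label{main1}
Fix $\alpha\ge1$ and set $d:=\lfloor2\alpha\rfloor$. Then $N(n,\alpha)\le\binom nd+O(n^{d-1}\log n)$.
\end{Thm}

\begin{proof}
Take $\tau=2\alpha$. Proposition \ref{top} says that $q_d(n)\le1+O(1/n)$. Summing the inequality of Lemma \ref{rec}(ii) over $n$, we obtain successively
$$q_{d-k}(n)\le\frac{n^k}{k!}+O(n^{k-1}\log n)\quad\text{for }k=1,\dots,d.$$
The case $k=d$ is the statement, because $q_0(n)=N(n,\alpha)+1$.
\end{proof}

From now on, $H_n$ denotes $C_n$ if $d$ is even and $\Pi_n$ if $d$ is odd. For the uniqueness statement we need one more lemma.

\begin{Lem}\label{rigid}
Fix $d\ge2$, and let $n$ be large. Let $G$ be an admissible graph on the vertex set of $H_n$. If every cut of weight at most $d$ in $H_n$ has weight at most $d$ in $G$, then $G=H_n$.
\end{Lem}

\begin{proof}
Call two vertices \emph{adjacent} if they are joined by an edge of positive weight in $H_n$. Let $\X$ be the family of the sets of $d$ pairwise nonadjacent vertices; for the prism, we also require an odd number of them on each path $R_i$. Given $X\in\X$, color $V\sm X$ with two colors, switching color at each vertex of $X$. We do this around the cycle, or along each $R_i$ from $s_i$ to $t_i$, starting with the same color on the three paths. Then adjacent vertices of $V\sm X$ have the same color, and in $H_n$ every vertex of $X$ sends weight $1$ to each color. So the coloring is a cube of $H_n$ for $\tau=d$, and hence a cube of $G$. Let $\rho(X)$ be its parameter $\rho$ in $G$. Lemma \ref{cube}(ii), with $Z=X$ and $A=\emptyset$, gives $\rho(X)\le x[X]$. Therefore
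\begin{equation}\label{double}
\sum_{X\in\X}\rho(X)\le\sum_{X\in\X}x[X].
\end{equation}

Only the weights $x(uv)$ of nonadjacent pairs occur in \eqref{double}, and each occurs $O(n^{d-2})$ times on the right. We claim that each occurs $\Omega(n^{d-1})$ times on the left.

For the cycle, choose one vertex of $X$ inside a shortest arc from $u$ to $v$, and the other $d-1$ inside the other arc. For the prism, suppose first that $u$ and $v$ lie on the same path. Choose one vertex between them, one inside a second path, and $d-2$ inside the third. Suppose next that $u$ is the $a$-th vertex of $R_i$ and $v$ is the $b$-th vertex of $R_j$, with $i\ne j$. Choose one vertex after $u$ on $R_i$ and one before $v$ on $R_j$, or one before $u$ and one after $v$. The two chosen vertices are nonadjacent. Since $(a,b)$ is neither $(1,1)$ nor $(n_i,n_j)$, the number of choices is
$$(n_i-a)(b-1)+(a-1)(n_j-b)\ge\min\{n_i,n_j\}-1.$$
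Then choose $d-2$ vertices inside the third path. In every case we get $\Omega(n^{d-1})$ members of $\X$ for which $u$ and $v$ have different colors, as claimed.

For large $n$, it follows from \eqref{double} that $x$ vanishes on nonadjacent pairs. Then $m_v\ge\frac12\deg v\ge1$ for $v\in X\in\X$, and Lemma \ref{cube}(i) forces $v$ to send weight exactly $1$ to each color in $G$. Every vertex lies in some member of $\X$. So the edges of the cycle, or of the paths, have weight $1$, and any two edges of a triangle have total weight $1$. Hence $G=H_n$.
\end{proof}

\begin{Thm}\label{main2}
For every integer $d\ge2$ there are $\eta>0$ and $n_0$ such that
$$N(n,\alpha)=c_d(H_n)\quad\text{whenever }d\le2\alpha\le d+\eta\text{ and }n\ge n_0.$$
If $2\alpha=d$ and $n\ge n_0$, then $H_n$ is the only extremal graph, up to isomorphism and scaling.
\end{Thm}

\begin{proof}
Set $h(n):=c_d(H_n)$. By Lemma \ref{prism}(i) for $d$ odd, and directly for $d$ even, we have $h(n)-h(n-1)=(\gamma_d+o(1))\binom n{d-1}$. Take $\eta$ and $n_1$ as in Corollary \ref{stable}. Increase $n_1$ so that, for $n\ge n_1$, we have
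$$h(n)-h(n-1)\ge(\gamma_d-\eta)\binom n{d-1}$$
and, if $d$ is odd, the conclusion of Lemma \ref{prism}(ii) holds.

Set $\tau:=d+\eta$ and $f(n):=N(n,\tau/2)-h(n)$, a nonnegative integer. Let $G$ be an admissible graph on $n\ge n_1$ vertices with $c_\tau(G)=N(n,\tau/2)$. If some vertex $v$ has $|\A(v)|<h(n)-h(n-1)$, then Lemma \ref{rec}(i) gives $f(n)\le f(n-1)-1$. Otherwise Corollary \ref{stable} gives $c_\tau(G)\le c_d(G_0)\le h(n)$, so $f(n)=0$. Thus
$$f(n)\le\max\{0,f(n-1)-1\}\quad\text{for }n\ge n_1,$$
and there is $n_0>n_1$ such that $f(n)=0$ for all $n\ge n_0-1$. Since $N(n,\alpha)$ is nondecreasing in $\alpha$ and $N(n,d/2)\ge h(n)$, the first statement holds for all $n\ge n_0-1$.

Now take $\tau=d$. Let $G$ be a graph on $n\ge n_0$ vertices, scaled to have minimum cut $2$, with $c_d(G)=h(n)$. By Lemma \ref{rec}(i) and the first statement, $|\A(v)|\ge h(n)-h(n-1)$ for every $v$. So Corollary \ref{stable} applies, and $c_d(G_0)\ge h(n)$. It follows that $G_0$ is isomorphic to $H_n$, and that $G$ and $G_0$ have the same cuts of weight at most $d$. By Lemma \ref{rigid}, we have $G=G_0$.
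\end{proof}

For instance, let $n$ be large and let $n_1,n_2,n_3$ be the numbers of vertices of the three paths of $\Pi_n$. Expanding \eqref{count} for $d=3$ gives
$$N(n,3/2)=(n_1+1)(n_2+1)(n_3+1)+\sum_{i=1}^3\binom{n_i-1}2-5.$$
The following examples show that neither hypothesis of Theorem \ref{main2} can be dropped.

\begin{Exa}\label{Exa1}
All the $63$ cuts of $K_7$ are $2$-minimum, while $C_7$ has only $\binom72+\binom74=56$ such cuts. So the cycle need not be extremal for small $n$, even for integer $\alpha$.

Next, let $k\ge1$ be an integer and $n\ge2k+3$. Let $G$ be the average of the three cycles
$$(1,2,3,4,5,\dots,n),\qquad(1,3,2,4,5,\dots,n),\qquad(1,2,4,3,5,\dots,n).$$
Its minimum cut has weight $2$. Consider a cut crossed by $j$ edges of the first cycle. Each of the other two cycles has $j-2$, $j$ or $j+2$ crossing edges. The second can have $j+2$ only if the edge $23$ crosses the cut, and the third only if it does not. So the cut has weight at most $j+2/3$ in $G$. If the edges $12$, $23$, $34$ and $45$ all cross it, its weight is $j-4/3$. Hence all the cuts with $j\le2k$, and some with $j=2k+2$, have weight at most $2k+2/3$. Thus $C_n$ is not extremal for $k+1/3\le\alpha<k+1$.
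\end{Exa}

\begin{Exa}\label{Exa2}
Take a cycle divided by vertices $p_1,p_2,p_3$ into three arcs of about $2n/9$ edges each, and attach at $p_3$ a path of about $n/3$ edges, all with weight $1$. Join the free end of the path to $p_1$ and $p_2$ by edges of weight $1/2$. This graph is the average of two admissible graphs, so it is admissible. One edge of the path, together with one edge on each of two different arcs, determines a cut of weight at most $7/2$. Hence $N(n,7/4)\ge(4/81-o(1))n^3$, whereas $\Pi_n$ has only $(1/27+o(1))n^3$ cuts that are $7/4$-minimum.
\end{Exa}

\end{document}
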